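# A short entropy proof of the radial projection theorem in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ren's radial projection theorem, in all dimensions and at full strength. The argument also proves his $\varepsilon$-improved Furstenberg estimate. The inputs are Frostman's lemma, basic properties of Shannon entropy, and the Balog–Szemerédi–Gowers theorem. We quote no projection, sum-product, Furstenberg or Kakeya theorem, and we do not assume the planar case.

## 1. Introduction

Write $\pi_x(y)=(y-x)/|y-x|$, and let $\dim$ denote Hausdorff dimension.

**Theorem 1** (Ren [R, Theorem 1.1]). *Let $1\le k\le d-1$ and let $X,Y\subset\mathbb R^d$ be Borel sets. If $X$ is not contained in a $k$-plane, then*
$$\sup_{x\in X}\dim\pi_x(Y\setminus\{x\})\ge\min\{\dim X,\dim Y,k\}.$$

Ren states this for $\dim X,\dim Y\le k$.

### Previous work

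Orponen, Shmerkin and Wang [OSW] proved the planar case. In higher dimensions they needed an additional lower bound on $\dim Y$. The case $\dim X>k$ is due to Bright and Gan [BG]; see also [BFR].

To my knowledge, Ren's is the only proof of the full theorem. It starts from He's discretized sum-product theorem [H] and the multilinear Kakeya inequality. From these it derives a slicing theorem and a Furstenberg-type estimate for quasi-product sets. That estimate is extended to regular sets and then, by induction on scales, to all sets. A bootstrapping argument completes the proof.

Even in the plane, the shortest route I know has three stages: Bourgain's projection theorem [B], the Furstenberg estimate of Orponen and Shmerkin [OS], and the bootstrap of [OSW]. O'Regan, Shmerkin and Wang [ORSW] simplified the first stage. The sharp planar Furstenberg estimate [RW] gives no shortcut, since its proof depends on [OSW].

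### What is new

Our contribution is the proof. It is organized around the following lower bound for the mutual information between a point and a line through it, which is an entropy form of [R, Theorem 5.1]. Logarithms are in base $2$.

**Theorem 2.** *Let $1\le k\le d-1$, $0\le s<k$, $t>s$ and $\kappa>0$. There is $\varepsilon>0$ such that the following holds for all small $\delta=2^{-n}$. Let $x\in[0,1)^d$ be a random point and $\ell$ a random line with unit direction $\theta$. Assume that both take finitely many values and that $\operatorname{dist}(x,\ell)\le\delta$. Suppose that for $\delta\le r\le1$:*

* **(H1)** *$\mathbb P(x\in B)\le\delta^{-\varepsilon}r^t$ for every ball $B$ of radius $r$;*
* **(H2)** *$\mathbb P(\operatorname{dist}(\theta,L)\le r\mid x)\le\delta^{-\varepsilon}r^s$ for every $1$-dimensional subspace $L$;*
* **(H3)** *$\mathbb P(\operatorname{dist}(\theta,L)\le r\mid x)\le\delta^{-\varepsilon}r^\kappa$ for every $k$-dimensional subspace $L$.*

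*Then $I(x;\ell)\ge(s+\varepsilon)n$.*

Kaufman's argument [K] gives $I(x;\ell)\ge sn$, up to a small error. Suppose equality nearly holds, and sample three points independently given $\ell$. We show that they are no more correlated than collinearity forces them to be. On one well-chosen range of scales, collinearity is a linear equation. Independent samples then solve this equation more often than a flattening lemma allows.

This replaces the induction on scales, the separate treatment of regular sets, the extraction of a quasi-product set and the slicing theorem. A Marstrand-type average replaces multilinear Kakeya. The bootstrapping step becomes one use of the chain rule, with no division into concentrated and non-concentrated tubes.

Theorem 2 also gives Ren's Furstenberg estimate at once. Our $k$ is his $k+1$.

**Corollary 3** ([R, Theorem 1.8]; [OS] for $d=2$). *For $k,s,t,\kappa$ as above there is $\varepsilon>0$ such that the following holds for small $\delta=2^{-n}$. Let $\mathcal P$ be a nonempty family of dyadic $\delta$-cubes in $[0,1)^d$. For $p\in\mathcal P$, let $\mathcal T(p)$ be a nonempty finite family of $\delta$-tubes of length about $1$ that meet $p$. Suppose that for $\delta\le r\le1$:*

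* *each $r$-ball meets at most $\delta^{-\varepsilon}r^t|\mathcal P|$ cubes of $\mathcal P$;*
* *the $r$-neighbourhood of any line contains at most $\delta^{-\varepsilon}r^s|\mathcal T(p)|$ tubes of $\mathcal T(p)$;*
* *the $r$-neighbourhood of any $k$-plane contains at most $\delta^{-\varepsilon}r^\kappa|\mathcal T(p)|$ tubes of $\mathcal T(p)$.*

*Then $|\bigcup_p\mathcal T(p)|\ge\delta^{-2s-\varepsilon}$.*

*Proof.* Let $3\varepsilon$ be the constant in Theorem 2. Let $x$ be the centre of a uniformly random $p\in\mathcal P$, and $\ell$ the axis of a uniformly random tube of $\mathcal T(p)$. Theorem 2 applies at a scale $C\delta$. Given $x$, each value of $\ell$ has probability $O(\delta^{s-\varepsilon})$. Hence
$$\log\Big|\bigcup_p\mathcal T(p)\Big|\ge H(\ell)=I(x;\ell)+H(\ell\mid x)\ge(s+3\varepsilon)n+(s-\varepsilon)n-O(1).\qquad\square$$

We do not treat the refinements [R, Theorems 1.11 and 1.13], which track the dependence on the width of an ambient plate.

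### Borrowed ideas

Linearizing inside a tube of width $\Delta$ down to resolution $\Delta^2$ comes from [O2, OS]. Section 3 adapts Bourgain's use of Balog–Szemerédi–Gowers [B], the ring structure in [H], and the elimination argument of Edgar and Miller [EM] in the quantitative form of [ORSW]. Section 5 is a qualitative version of an argument of Orponen [O1] and Shmerkin [S, Appendix B], also used in [R]. Bootstrapping the tube exponent comes from [SW, OSW], and our treatment of measures that charge a plane follows [OSW]. Information-theoretic methods are applied to related problems in [LS, CS]. Everything we need from these sources is proved below.

## 2. Notation and tools

We write $E^{(r)}$ for the closed $r$-neighbourhood of $E$, and $|E|$ for Lebesgue measure. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on fixed parameters.

Two proofs proceed by contradiction, along a sequence of counterexamples whose scale $\rho$ (or $\delta$) tends to $0$. There $A\lessapprox B$ means $A\le\rho^{-o(1)}B$ (or $A\le\delta^{-o(1)}B$), uniformly in all free variables. "With high probability" means with probability tending to $1$.

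We use Frostman's lemma and the usual mass distribution and energy criteria for dimension [M].

For entropy we use the chain rule, the data processing inequality, and the following case of Jensen's inequality. If $P,Q$ are probability measures on a finite set and $F\ge0$, then
$$\mathbb E_P\log F\le \mathrm{KL}(P\|Q)+\log\mathbb E_QF,\tag{1}$$
where $\mathrm{KL}$ is relative entropy. For an event $E$, the choice $F=1+1_E/Q(E)$ gives
$$\mathrm{KL}(P\|Q)\ge P(E)\log(1/Q(E))-1.\tag{2}$$

The one substantial theorem we quote is the following; see [T, Theorems 5.2 and 4.6].

**Balog–Szemerédi–Gowers theorem.** *Let $K\ge2$ and $\omega>0$. Let $A,B\subset\mathbb R^m$ be bounded open sets with $|A|,|B|\le K\omega$ and $\|1_A*1_B\|_2^2\ge\omega^3/K$. Then there is a bounded open set $S=-S$ such that $|S|\le K^C\omega$, the set $S+S$ is covered by $K^C$ translates of $S$, and each of $A,B$ meets some translate of $S$ in measure at least $K^{-C}\omega$. Here $C$ is absolute.*

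## 3. A flattening lemma

Fix a scale $0<\rho\le1$. For a random vector $Z\in\mathbb R^m$ with independent copy $Z'$, put
$$\operatorname{col}(Z)=\mathbb P(|Z-Z'|\le\rho).$$
This is comparable to $\sum_Q\mathbb P(Z\in Q)^2$, summed over the cubes of the $\rho$-grid. Cauchy–Schwarz therefore gives two facts. If $Z_1,Z_2$ are independent and $M\ge1$, then
$$\mathbb P(|Z_1-Z_2|\le M\rho)\lesssim M^m\operatorname{col}(Z_1)^{1/2}\operatorname{col}(Z_2)^{1/2}.\tag{3}$$
If $Z$ takes values in $\Sigma$, then
$$|\Sigma^{(\rho)}|\gtrsim\rho^m/\operatorname{col}(Z).\tag{4}$$

Let $D_1,D_2,\dots$ be independent copies of $Z-Z'$. For $K\ge1$, call $Z$ *$(k,\beta,K)$-spread* if
$$\mathbb P(|D_1\wedge\dots\wedge D_k|\le r)\le Kr^\beta\qquad\text{for all }r\ge\rho.$$
Conditioning $Z$ on an event of probability $p$ multiplies $K$ by at most $p^{-2k}$.

**Lemma 4.** *Let $L=\lceil(k+1)/\beta\rceil$ and $N=kL$. Let $Z_1,\dots,Z_N$ be independent copies of a $(k,\beta,K)$-spread vector, and let $E\subset\mathbb R$ have finite positive measure. Then there are $a_1,\dots,a_N\in E$ with*
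$$\operatorname{col}(a_1Z_1+\dots+a_NZ_N)\lesssim(1+|E|^{-k})K^L\rho^k.$$

*Proof.* Choose the $a_i$ independently and uniformly from $E$. Split $D_1,\dots,D_N$ into $L$ blocks of $k$ vectors, and let $w$ be the largest of the $L$ wedge norms. Then $\mathbb P(w\le r)\le K^Lr^{k+1}$ for $\rho\le r\le1$.

Fix all the $D_i$, and fix the $a_i$ outside a block attaining $w$. The remaining $k$ coefficients for which $|\sum a_iD_i|\le\rho$ form a set of measure at most $(2\rho)^k/w$. So the average of $\operatorname{col}(\sum a_iZ_i)$ is at most
$$\mathbb P(w\le\rho)+(2\rho/|E|)^k\,\mathbb E[w^{-1}1_{w>\rho}]\lesssim(1+|E|^{-k})K^L\rho^k.\qquad\square$$

**Proposition 5.** *Let $1\le k\le m$, $0\le s<k$ and $0<\beta\le1$. There is $c>0$ such that the following holds for small $\rho$. Let $U,V\in\mathbb R^m$ be independent random vectors, and let $\tau$ be a real random variable with finitely many values. Suppose that*

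* *$|U|,|V|,|\tau|,|\tau|^{-1}\le\rho^{-c}$;*
* *$\operatorname{col}(U),\operatorname{col}(V)\le\rho^{s-c}$;*
* *$U$ is $(k,\beta,\rho^{-c})$-spread and $\tau$ is $(1,\beta,\rho^{-c})$-spread.*

*Then $\operatorname{col}(U+aV)\le\rho^{s+c}$ for some value $a$ of $\tau$.*

*Proof.* Take a sequence of counterexamples with $c,\rho\to0$. Thus $\operatorname{col}(U+aV)\gtrapprox\rho^s$ for every value $a$ of $\tau$. Replace each of $U,V$ by a uniformly random point of the $\rho$-grid cube containing it. By (3), and since wedge norms change by $\lessapprox\rho$, all our assumptions survive up to factors $\lessapprox1$. Put $\omega=\rho^{m-s}$.

Write $E\prec F$ if $E$ is covered by $\lessapprox1$ translates of $F$. We use Ruzsa's covering argument: for nonempty bounded open $F$,
$$|E+F|\lessapprox|F|\quad\Longrightarrow\quad E\prec F-F.\tag{5}$$
To see this, take a maximal disjoint family of translates $e+F$ with $e\in E$.

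**Step 1: an approximate group preserved by many dilations.** Let $f,g,g_a$ be the densities of $U,V,aV$. Then
$$\|f\|_2^2,\ \|g_a\|_2^2\lessapprox\omega^{-1}\lessapprox\|f*g_a\|_2^2.$$
Let $A$ be the union of the open grid cubes on which $(M\omega)^{-1}\le f\le M/\omega$. Define $B$ likewise from $g$. Then $|A|,|B|\le M\omega$.

The part of $f$ above this range has $L^1$ norm $\lessapprox1/M$. The part below it has $L^2$ norm at most $(M\omega)^{-1/2}$. The same holds for $g$. By Young's inequality, discarding these parts changes $f*g_a$ by $\lessapprox(M\omega)^{-1/2}$ in $L^2$. For a suitable $M\lessapprox1$ we get
$$\|1_A*1_{aB}\|_2^2\gtrapprox\omega^3\qquad\text{for every value $a$ of }\tau.$$

Balog–Szemerédi–Gowers gives symmetric sets $S_a$ with $|S_a|\lessapprox\omega$ and $S_a+S_a\prec S_a$. It also gives open sets $A_a\subset A$ and $B_a\subset B$ of measure $\gtrapprox\omega$ such that $A_a$ and $aB_a$ lie in translates of $S_a$. By Cauchy–Schwarz on $A\times B$, for an independent copy $\tau'$ of $\tau$,
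$$\mathbb E\big[|A_\tau\cap A_{\tau'}|\,|B_\tau\cap B_{\tau'}|\big]\ge\frac{(\mathbb E[|A_\tau||B_\tau|])^2}{|A||B|}\gtrapprox\omega^2.$$
So there are a value $b$ and a set of values $T\ni b$ with $\mathbb P(\tau\in T)\gtrapprox1$ such that
$$|A_a\cap A_b|,\ |B_a\cap B_b|\gtrapprox\omega\qquad(a\in T).$$

Put $S=A_b-A_b$, so that $S\prec S_b$. For $a\in T$ we apply (5) three times:

* with $F=A_a\cap A_b$, it gives $S_a\prec S$;
* with $F=B_a\cap B_b$, it gives $b^{-1}S_b\prec B_a-B_a\prec a^{-1}S_a$;
* with $F=A_b$, it gives $B(0,\rho)\prec S$, because $|A^{(\rho)}|\lesssim|A|$.

Consequently
$$|S|\lessapprox\omega,\qquad S+S\prec S,\qquad B(0,\rho)\prec S,\qquad (a/b)S\prec S\quad(a\in T).\tag{6}$$

**Step 2: a set of such dilations with length $\gtrsim1$.** Call $E\subset\mathbb R$ *tame* if $|a|\lessapprox1$ and $aS\prec S$, uniformly for $a\in E$. By (6), the sets $\{\pm1\}$ and $T/b$ are tame. So is $[-\rho',\rho']$ for any $\rho'\lessapprox\rho$, because $S$ has diameter $\lessapprox1$.

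Since $S+S\prec S$, a bounded number of unions, sums and products preserves tameness. We may also divide by a tame number $a$ with $|a|\gtrapprox1$. Indeed, $|S+aS|\lessapprox|aS|$, so $S\prec aS$ by (5).

Choose a closed interval $J$ of length at least $\rho$ that maximizes $\mathbb P(\tau\in T\cap J)/|J|^{\beta/4}$. The maximum is $\gtrapprox1$. Since $\tau$ is spread, $\mathbb P(\tau\in J)\lessapprox|J|^{\beta/2}$. Hence $|J|\gtrapprox1$, and by maximality the endpoints $b_1<b_2$ of $J$ lie in $T$.

Condition on $\tau\in T\cap J$ and put $\tau_0=(\tau-b_1)/(b_2-b_1)$. Its values form a tame subset of $[0,1]$. By maximality, $\tau_0$ lies in any given interval of length $r\ge\rho':=\rho/|J|$ with probability at most $r^{\beta/4}$. So $\tau_0$ is $(1,\beta/4,2)$-spread at scale $\rho'$.

Let $E$ be the $\rho'$-neighbourhood of the set of values of $\tau_0$. Apply Lemma 4 to $\tau_0$ with coefficients from $[1,2]$, and then apply (4). We obtain integers $1\le N,R\lesssim1$ and $v_1,\dots,v_N\in[1,2]$ such that
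$$E\subset[-R,R]\text{ is compact and tame},\qquad|v_1E+\dots+v_NE|\gtrsim1.\tag{7}$$
The constants here do not depend on the position in the sequence.

If $N\ge2$, we can lower $N$. Let $\Sigma=\sum v_iE$. The $q^N$ translates $\Sigma+3R\sum j_iv_i$, with $j\in\{1,\dots,q\}^N$, lie in an interval of length $O(q)$. For a large constant $q$, two of them meet. This gives a relation $\sum r_iv_i=0$ in which the $r_i$ are bounded and tame, and some $|r_i|\ge1$. Say $|r_N|\ge1$. Then
$$r_N\Sigma\subset\sum_{i<N}v_i(r_NE-r_iE).$$
So (7) holds with $N-1$, the set $\bigcup_{i<N}(r_NE-r_iE)$, and a larger constant $R$. After boundedly many steps we reach a tame set $E$ with $|E|\gtrsim1$.

**Step 3: contradiction.** Since $\mathbb P(U\in A_b)\gtrapprox1$, the vector $U$ conditioned on $A_b$ is $(k,\beta,K)$-spread with $K\lessapprox1$. By Lemma 4 and (4), there are boundedly many $a_i\in E$ such that the $\rho$-neighbourhood of $\sum a_iA_b$ has measure $\gtrapprox\rho^{m-k}$. But $A_b$ lies in a translate of $S$, so this neighbourhood is $\prec S$ by (6) and tameness. Thus $\rho^{m-k}\lessapprox\rho^{m-s}$, contradicting $s<k$. $\square$

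## 4. Proof of Theorem 2

Decreasing $k$ or $t$ weakens the hypotheses, so assume $k-1\le s<t\le k$. Put $\gamma=(t-s)/2$. Take a sequence of counterexamples with $\varepsilon\to0$ and $n\to\infty$. Then (H1)–(H3) hold with constants $\lessapprox1$, and
$$I(x;\ell)\le sn+o(n).\tag{8}$$

Let $\mu$ be the law of $x$, and $\mu_Q$ its normalized restriction to a cube $Q$. For a point $p$, let $p_j$ be the dyadic cube of side $2^{-j}$ containing it. We use (H2) in the form
$$\mathbb P(|\theta\wedge w|\le r\mid x)\lessapprox\Big(\frac r{|w|+r}\Big)^s\qquad(r\ge\delta,\ |w|\le\sqrt d).\tag{9}$$
Note that $p\in\ell^{(\delta)}$ implies $|\theta\wedge(p-x)|\le2\delta$.

### Step 1: two scales

We claim that we may assume the following. There are integers $u<v\le n$ with
$$n\lesssim v-u\le u,$$
and numbers $K(Q)\ge1$, such that for $i\in\{u,v\}$, all $p$ and all $r\ge\delta$,
$$\mu_{x_i}(B(p,r))\lesssim K(x_i)(2^ir)^{s+\gamma},\qquad\mathbb EK(x_i)\le n^3.\tag{10}$$

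For $p\in\operatorname{spt}\mu$ put $\phi(j)=\log(1/\mu(p_j))-(s+\gamma)j$. Then $\phi(0)=0$, and $\phi(n)\ge\gamma n-o(n)$ by (H1). For fixed $i<j$, the points with $\mu(p_j)<n^{-3}2^{-d(j-i)}\mu(p_i)$ have total mass at most $n^{-3}$. So, outside a set of mass $O(1/n)$,
$$\phi(j)-\phi(i)\le d(j-i)+3\log n\qquad(0\le i<j\le n).\tag{11}$$

Fix such a point $p$, and let $N=\lceil5d/\gamma\rceil$. For $b=0,\dots,2N$, let $i_b$ be the last $i\le n$ with $\phi(i)\le b\gamma n/(4N)$. Then $i_b<n$, and (11) gives $i_{b+1}-i_b\ge\gamma n/(5Nd)$ for large $n$. In particular $i_N\ge n/N$. One of the last $N$ gaps has length at most $n/N$. Let $u<v$ be its endpoints. Then $n\lesssim v-u\le u$, and by the definition of the $i_b$,
$$\mu(p_j)\le2^{-(s+\gamma)(j-i)}\mu(p_i)\qquad(i\in\{u,v\},\ i\le j\le n).\tag{12}$$

Partition these points into classes according to $(u,v)$. The classes of mass at least $n^{-3}$ have total mass $1-O(1/n)$. Conditioning on a function of $x$ does not increase $I(x;\ell)$ on average. So (8) still holds after conditioning on one such class $\Omega$. Hypotheses (H1)–(H3) survive as well.

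By (12), the conditioned law satisfies the first part of (10) with $K(Q)=\mu(Q)/\mu(Q\cap\Omega)$. The new expectation of $K(x_i)$ is at most $\sum_Q\mu(Q)/\mu(\Omega)\le n^3$. This proves the claim.

From now on $\mu$ denotes the conditioned law. Put $\rho=2^{u-v}$. Since $v-u\gtrsim n$, the factors $\rho^{-o(1)}$ and $\delta^{-o(1)}$ mean the same thing.

### Step 2: two uses of Kaufman's argument

Given $(x,\ell)$, sample $x'$ from $\mu_{x_v}$. Then $I(x;\ell\mid x_v)$ is the relative entropy of the law of $(x,\ell)$ with respect to that of $(x',\ell)$. By (9), (10) and summation over dyadic distances,
$$\mathbb P(x'\in\ell^{(\delta)})\lessapprox\mathbb E\Big(\frac\delta{|x-x'|+\delta}\Big)^s\lessapprox2^{-s(n-v)}.$$
So (2) gives $I(x;\ell\mid x_v)\ge s(n-v)-o(n)$. By (8) and the chain rule,
$$I(x_v;\ell)\le sv+o(n).\tag{13}$$

Next we show that $x$ is spread out along $\ell$. Define
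$$\Phi(p,\ell)=\mathbb E\big[(|x-p|+\delta)^{-\gamma}\mid\ell\big],\qquad F(p,\ell)=1_{p\in\ell^{(\delta)}}\,\Phi(p,\ell).$$
Now let $x'\sim\mu$ be independent of $(x,\ell)$. By (9), (H1) and $s+\gamma<t$,
$$\mathbb EF(x',\ell)=\mathbb E\big[1_{x'\in\ell^{(\delta)}}(|x-x'|+\delta)^{-\gamma}\big]\lessapprox\delta^s\,\mathbb E(|x-x'|+\delta)^{-s-\gamma}\lessapprox\delta^s.$$
So (1) and (8) give $\mathbb E\log\Phi(x,\ell)\le o(n)$. Since $\Phi\gtrsim1$, Markov's inequality shows that
$$\Phi(x,\ell)\lessapprox1\quad\text{with high probability}.\tag{14}$$

### Step 3: three points on the line

Given $\ell$, let $y,z$ be two further independent samples from the conditional law of $x$. We have $\mathbb P(|y-x|\le r\mid x,\ell)\le\Phi(x,\ell)(r+\delta)^\gamma$. By (14) there is therefore $\eta\gtrapprox1$ such that, with high probability, $x,y,z$ are *separated*, meaning that their mutual distances are at least $\eta$.

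Call three cubes of side $2^{-j}\ge\delta$ *aligned* if some line passes within $\delta$ of each. Points $p,q,q'$ taken from aligned cubes satisfy $|(q-p)\wedge(q'-p)|\lesssim2^{-j}$. The cubes $x_j,y_j,z_j$ are always aligned. We claim that
$$I(y_j;z_j\mid x_j)\ge sj-o(n)\qquad(j=u,v).\tag{15}$$

Given $(x,y,\ell)$, sample $z'$ from the conditional law of $z$ given $x_j$ alone. The left side of (15) is the relative entropy of the law of $(x_j,y_j,z_j)$ with respect to that of $(x_j,y_j,z'_j)$. Let $E$ be the set of aligned triples with mutual distances at least $\eta/2$. The first triple lies in $E$ with high probability.

If the second triple lies in $E$, then the directions of both $\ell$ and $z'-x$ are within $\lessapprox2^{-j}$ of that of $y-x$, up to sign. Thus $|\theta\wedge(z'-x)|\lessapprox2^{-j}$, while $|z'-x|\gtrapprox1$. Since $z'$ and $\ell$ are independent given $x$, (9) shows that this has probability $\lessapprox2^{-sj}$. Now (2) proves (15).

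Put $\Gamma_j=3H(x_j)-H(x_j,y_j,z_j)$. By the chain rule and symmetry,
$$\Gamma_j=2I(x_j;y_j)+I(y_j;z_j\mid x_j)=2I(y_j;x_j,z_j)-I(y_j;z_j\mid x_j).$$
The first expression and (15) give $\Gamma_u\ge su-o(n)$. By data processing, $I(y_v;x_v,z_v)\le I(y_v;\ell)$. So the second expression, (13) and (15) give $\Gamma_v\le sv+o(n)$.

Given $(x,y,z,\ell)$, take *independent* samples $\tilde x,\tilde y,\tilde z$ from $\mu_{x_u},\mu_{y_u},\mu_{z_u}$. Let $\Lambda=\Lambda(x_u,y_u,z_u)$ be the probability that $\tilde x_v,\tilde y_v,\tilde z_v$ are aligned. The difference
$$\Gamma_v-\Gamma_u=3H(x_v\mid x_u)-H(x_v,y_v,z_v\mid x_u,y_u,z_u)$$
is the average, over $(x_u,y_u,z_u)$, of the relative entropy of the conditional law of $(x_v,y_v,z_v)$ with respect to that of $(\tilde x_v,\tilde y_v,\tilde z_v)$. Hence (2) gives
$$\mathbb E\log(1/\Lambda)\le\Gamma_v-\Gamma_u+1\le s(v-u)+o(n).\tag{16}$$

We will show that, for some constant $c>0$,
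$$\Lambda\lessapprox\rho^{s+c/2}\quad\text{with high probability}.\tag{17}$$
Since $\Lambda\le1$ and $v-u\gtrsim n$, this contradicts (16).

### Step 4: projecting the cubes along the line

For $p\in\mathbb R^d$ let $h(p)=p\cdot\theta$, and let $p^\perp\in\theta^\perp\cong\mathbb R^{d-1}$ be $p$ minus its nearest point on $\ell$. For a value $(p,\ell)$ of $(x,\ell)$, define the random vector
$$U_p=2^u\tilde p^{\,\perp},\qquad\tilde p\sim\mu_{p_u}.$$
It satisfies $|U_p|\lesssim1$. Let $\beta=\min\{\gamma,\kappa\}/(k+1)$. Call $p$ *good* for $\ell$ if, at scale $\rho$,
$$\Phi(p,\ell)\le M,\qquad\operatorname{col}(U_p)\le M\rho^s,\qquad U_p\text{ is }(k,\beta,M)\text{-spread}.$$
We claim that, for a suitable $M\lessapprox1$, the point $x$ is good with high probability. The first condition is (14).

Given $(x,\ell)$, let $D_1,\dots,D_k$ be independent, each equal to $2^u$ times the difference of two independent samples from $\mu_{x_u}$. They are independent of $\ell$ given $x$. By (10), each lies in any given ball of radius $r\ge\rho$ with conditional probability $\lesssim K(x_u)r^{s+\gamma}$. So (9) gives
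$$\mathbb E\operatorname{col}(U_x)=\mathbb P(|\theta\wedge D_1|\le\rho)\lessapprox\mathbb E\Big(\frac\rho{|D_1|+\rho}\Big)^s\lessapprox\rho^s.$$

The wedge of the projections of $D_1,\dots,D_k$ to $\theta^\perp$ has norm $|D_1\wedge\dots\wedge D_k\wedge\theta|$. Suppose this is at most $r\in[\rho,1]$. Then one of these $k+1$ vectors lies within $r'=r^{1/(k+1)}$ of the span of its predecessors.

* For $\theta$, this has probability $\lessapprox(r')^\kappa$, by (H3).
* For $D_i$, the relevant set is covered by $O((r')^{1-k})$ balls of radius $r'$. The probability is therefore $\lessapprox(r')^{s+\gamma+1-k}\le(r')^\gamma$.

So $\mathbb P(|D_1\wedge\dots\wedge D_k\wedge\theta|\le r)\lessapprox r^\beta$. Markov's inequality and a union bound over dyadic $r\in[\rho,1]$ prove the claim.

### Step 5: collinearity is a linear equation

Fix $\ell$ and good separated points $x,y,z$. Suppose $\tilde x_v,\tilde y_v,\tilde z_v$ are aligned. Taking the component of $(\tilde y-\tilde x)\wedge(\tilde z-\tilde x)$ in $\theta\wedge\theta^\perp$ gives
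$$\big|(h(\tilde z)-h(\tilde y))\tilde x^\perp+(h(\tilde x)-h(\tilde z))\tilde y^\perp+(h(\tilde y)-h(\tilde x))\tilde z^\perp\big|\lesssim2^{-v}.$$
Removing the tildes inside $h$ causes an error $O(2^{-2u})$. This is $O(2^{-v})$, because $v\le2u$. Therefore
$$|U_x+aU_y-(1+a)U_z|\lessapprox\rho,\qquad a=a(z):=\frac{h(x)-h(z)}{h(z)-h(y)}.$$
By separation, $|a|$, $|1+a|$ and their reciprocals are $\lessapprox1$. The vectors $U_x,U_y,U_z$ are independent, so (3) gives
$$\Lambda\lessapprox\operatorname{col}(U_x+a(z)U_y)^{1/2}\,\rho^{s/2}.\tag{18}$$

Let $c$ be the constant of Proposition 5 with $m=d-1$. Fix $\ell$ and good points $x,y$ with $|x-y|\ge\eta$. Let $Z$ be the set of good points $z$ at distance at least $\eta$ from both, for which $\operatorname{col}(U_x+a(z)U_y)>\rho^{s+c}$. We claim that $\mathbb P(z\in Z\mid\ell)<1/n$ for large $n$.

If not, let $\tau=a(z)$, with $z$ conditioned on $\ell$ and on $z\in Z$. For $z,z'\in Z$,
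$$|a(z)-a(z')|=\frac{|h(x)-h(y)|\,|h(z)-h(z')|}{|h(z)-h(y)|\,|h(z')-h(y)|}\gtrapprox|h(z)-h(z')|.$$
So for $r\ge\rho$, the inequality $|a(z)-a(z')|\le r$ forces $|z-z'|\lessapprox r$. Since $\Phi(z',\ell)\le M$, this has probability $\lessapprox r^\gamma$. Thus $\tau$ is $(1,\beta,K)$-spread with $K\lessapprox1$. Proposition 5, applied to $U_x,U_y,\tau$, contradicts the definition of $Z$.

The law of $z$ given $(\ell,x,y)$ is its law given $\ell$. So with high probability $x,y,z$ are good and separated, and $z\notin Z$. Then (18) gives (17). This proves Theorem 2. $\square$

## 5. Power decay near planes

To verify (H3) we need the following lemma. A measure $\lambda$ is *$t$-Frostman* if $\lambda(B(p,r))\lesssim r^t$ for all $p$ and $r$. An *$r$-plate* is a set $\Pi^{(r)}$, where $\Pi$ is a $k$-plane.

**Lemma 6.** *Let $\lambda$ be a $t$-Frostman probability measure on $[0,1]^d$, with $t>k-1$, that vanishes on all $k$-planes. There is $\kappa>0$ such that for $\lambda^2$-almost every $(x,y)$ there is $K$ with*
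$$\lambda(P)\le Kr^\kappa\quad\text{for every $r>0$ and every $r$-plate $P$ containing $x$ and $y$.}\tag{19}$$

*Proof.* We intersect all plates with $[0,1]^d$. Put $\alpha=t-k+1$ and $\eta=\alpha/12$. The $r$-neighbourhood of a $(k-1)$-plane has mass $\lesssim r^\alpha$. For $k$-planes define
$$\Delta(\Pi,\Pi')=\sup_{p\in[0,1]^d}|\operatorname{dist}(p,\Pi)-\operatorname{dist}(p,\Pi')|.$$
Suppose two $r$-plates meet, and let $\varphi$ be the largest principal angle between their planes. Then $\Delta\lesssim r+\varphi$, and the intersection lies within $O(r/\varphi)$ of a $(k-1)$-plane. Hence
$$\lambda(\Pi^{(r)}\cap\Pi'^{(r)})\lesssim(r/\Delta(\Pi,\Pi'))^\alpha.\tag{20}$$

Let $r$ be small, and call an $r$-plate *heavy* if its mass is at least $r^\eta$. Choose a maximal $r^{3/4}$-separated family $\{\Pi_i\}$ among the planes of heavy $r$-plates. It has fewer than $2r^{-\eta}$ members. Otherwise, by (20) and inclusion–exclusion, the union of $\lceil2r^{-\eta}\rceil$ of the plates would have mass at least $2-O(r^\eta)$.

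Let $Z_r$ be the set of points within $2r^{3/4}$ of two planes $\Pi_i,\Pi_{i'}$ with $\Delta(\Pi_i,\Pi_{i'})\ge r^{1/2}/2$. By (20),
$$\lambda(Z_r)\lesssim r^{-2\eta}r^{\alpha/4}=r^\eta.$$
Every heavy $r$-plate lies in some $\Pi_i^{(2r^{3/4})}$. So if $x\notin Z_r$, all heavy $r$-plates containing $x$ lie in a single $r^{1/2}$-plate.

Let $r_j=2^{-2^j}$, so that $r_j^{1/2}=r_{j-1}$. Let $F_j$ be the compact set of pairs lying in a common heavy $r_j$-plate. For $x\notin Z_{r_j}$, the section $F_j(x)$ lies in an $r_{j-1}$-plate $P\ni x$. By compactness, the largest mass of an $r$-plate tends to $0$ with $r$. Hence $\lambda^2(F_j)\to0$.

Moreover, either $P$ is heavy, in which case $F_j(x)\subset F_{j-1}(x)$, or $\lambda(F_j(x))\le r_{j-1}^\eta$. So $\lambda^2(F_j\setminus F_{j-1})\lesssim r_{j-1}^\eta$, and
$$\lambda^2\Big(\bigcup_{j\ge J}F_j\Big)\le\lambda^2(F_J)+\sum_{j>J}\lambda^2(F_j\setminus F_{j-1})\longrightarrow0\qquad(J\to\infty).$$
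Thus almost every pair lies in only finitely many $F_j$. If $(x,y)\notin F_j$ and $r_{j+1}<r\le r_j$, then every $r$-plate containing $x,y$ has mass less than $r_j^\eta\le r^{\eta/2}$. Take $\kappa=\eta/2$. $\square$

## 6. Proof of Theorem 1

Write $\ell_{xy}$ for the line through $x$ and $y$.

**Proposition 7.** *Let $1\le k\le d-1$ and $k-1<t<k$. Let $\mu,\nu$ be $t$-Frostman probability measures with disjoint compact supports in $[0,1)^d$, both vanishing on all $k$-planes. Put $\lambda=(\mu+\nu)/2$. Then for $\mu\times\nu$-almost every $(x,y)$,*
$$\liminf_{r\to0}\frac{\log\lambda(\ell_{xy}^{(r)})}{\log r}\ge t.$$

*Proof.* Let $s\ge0$ be the essential infimum of the left side, and suppose $s<t$. Take $\kappa$ from Lemma 6, and then $\varepsilon$ from Theorem 2. Let $G_K$ be the set of pairs in $\operatorname{spt}\mu\times\operatorname{spt}\nu$ that satisfy both (19) and
$$\lambda(\ell_{xy}^{(r)})\le Kr^{s-\varepsilon/2}\qquad(0<r\le1).\tag{21}$$
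These sets are Borel, and their union over $K\in\mathbb N$ has full measure. Fix $K$. For $\delta=2^{-n}$ put
$$E_n=\{(x,y)\in G_K:\nu(\ell_{xy}^{(\delta)})\ge\delta^{s+\varepsilon/2}\}.$$

We claim that $(\mu\times\nu)(E_n)<2n^{-2}$ for large $n$. By symmetry, the same then holds with $\mu$ in place of $\nu$ in the definition of $E_n$. Borel–Cantelli then shows that the lower limit is at least $s+\varepsilon/2$ almost everywhere, contradicting the definition of $s$.

Suppose the claim fails for a large $n$. Delete from $E_n$ all pairs $(x,y)$ for which the section over $y$ has $\mu$-measure less than $n^{-2}$. The remaining set $E$ has measure at least $n^{-2}$. Sample $(x,y)$ from $\mu\times\nu$ conditioned on $E$.

Round $x$, $y$ and $\pi_x(y)$ to points $\bar x,\bar y,\theta$ of fixed maximal $c\delta$-separated subsets of $[0,1)^d$ and of the sphere. Put $\ell=\bar x+\mathbb R\theta$. If the constant $c$ is small, then $\operatorname{dist}(\bar y,\ell)\le\delta$ and $\ell_{xy}^{(\delta)}\cap[0,1]^d\subset\ell^{(2\delta)}$.

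We check the hypotheses of Theorem 2 for $(\bar y,\ell)$. The law of $y$ is at most $n^2\nu$, which gives (H1). Given $y$, the law of $x$ is at most $n^2\mu$. Fix $y$ and a subspace $L$, and consider those $x$ with $(x,y)\in E$ and $\operatorname{dist}(\theta,L)\le r$. If there are any, let $x_0$ be one of them.

* If $\dim L=1$, they all lie in $\ell_{x_0y}^{(Cr)}$. By (21), their conditional probability is $\lesssim n^2r^{s-\varepsilon/2}$.
* If $\dim L=k$, they all lie in the plate $(y+L)^{(Cr)}$, which contains $x_0$ and $y$. By (19), their conditional probability is $\lesssim n^2r^\kappa$.

Averaging over $y$ given $\bar y$ proves (H2) and (H3) for large $n$. Hence
$$I(\bar y;\ell)\ge(s+\varepsilon)n.$$

On the other hand, the law of $(\bar x,\bar y)$ has density at most $n^2$ with respect to a product probability measure. So $I(\bar x;\bar y)\le2\log n$. Given $\bar x$, each possible value of $\theta$ gives a tube $\ell^{(2\delta)}$ of $\nu$-mass at least $\delta^{s+\varepsilon/2}$. These tubes have bounded overlap on $\operatorname{spt}\nu$, because the two supports are a positive distance apart. So $\theta$ has $O(\delta^{-s-\varepsilon/2})$ possible values given $\bar x$. Therefore
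$$I(\bar y;\ell)\le I(\bar y;\bar x)+H(\theta\mid\bar x)\le(s+\varepsilon/2)n+O(\log n),$$
a contradiction. $\square$

*Proof of Theorem 1.* We may assume that $\min\{\dim X,\dim Y,k\}$ is positive. Fix a non-integer $t>0$ below it. It suffices to show that the supremum is at least $t$. Replace $k$ by $\lceil t\rceil$; the set $X$ is still not contained in a $k$-plane.

Frostman's lemma gives $t$-Frostman probability measures $\mu,\nu$ with compact supports in $X,Y$. They have no atoms, so after restricting and normalizing we may assume their supports are disjoint. After a similarity, the supports lie in $[0,1)^d$.

*Case 1: both measures vanish on all $k$-planes.* The points $y'\in\operatorname{spt}\nu$ with $|\pi_x(y')-\pi_x(y)|\le r$ lie in $\ell_{xy}^{(Cr)}$. By Proposition 7, for $\mu$-almost every $x$ the image of $\nu$ under $\pi_x$ has lower local dimension at least $t$ almost everywhere. So $\dim\pi_x(\operatorname{spt}\nu)\ge t$.

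*Case 2: $\nu(\Pi)>0$ for some $k$-plane $\Pi$.* Choose $x\in X\setminus\Pi$. The map $\pi_x$ is locally bi-Lipschitz on $\Pi$. So $\dim\pi_x(Y\cap\Pi)=\dim(Y\cap\Pi)\ge t$.

*Case 3: $\mu(\Pi)>0=\nu(\Pi)$ for some $k$-plane $\Pi$.* Restrict $\mu$ to $\Pi$, and $\nu$ to a compact set of positive measure disjoint from $\Pi$. A line $\ell$ that meets $\operatorname{spt}\nu$ and passes close to $\operatorname{spt}\mu$ makes an angle $\gtrsim1$ with $\Pi$. Hence $\ell^{(r)}\cap\operatorname{spt}\mu$ has diameter $O(r)$, and $\mu(\ell^{(r)})\lesssim r^t$. For $x\in\operatorname{spt}\mu$ and distinct $y,y'\in\operatorname{spt}\nu$,
$$|\pi_x(y)-\pi_x(y')|\gtrsim|(y-x)\wedge(y'-x)|=|y-y'|\operatorname{dist}(x,\ell_{yy'}).$$
So for $0<s<t$, integrating first in $x$,
$$\iiint\frac{d\mu(x)\,d\nu(y)\,d\nu(y')}{|\pi_x(y)-\pi_x(y')|^s}\lesssim\iint\frac{d\nu(y)\,d\nu(y')}{|y-y'|^s}<\infty.$$
Thus $\dim\pi_x(\operatorname{spt}\nu)\ge s$ for $\mu$-almost every $x$. Let $s\to t$. $\square$

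## References

[B] J. Bourgain, *The discretized sum-product and projection theorems*, J. Anal. Math. 112 (2010), 193–236.

[BFR] P. Bright, Y. Fu and K. Ren, *Radial projections in $\mathbb R^n$ revisited*, arXiv:2406.09707.

[BG] P. Bright and S. Gan, *Exceptional set estimates for radial projections in $\mathbb R^n$*, arXiv:2208.03597.

[CS] M. Csörnyei and D. M. Stull, *Improved bounds for radial projections in the plane*, arXiv:2508.18228.

[EM] G. A. Edgar and C. Miller, *Borel subrings of the reals*, Proc. Amer. Math. Soc. 131 (2003), 1121–1129.

[H] W. He, *Discretized sum-product estimates in matrix algebras*, J. Anal. Math. 139 (2019), 637–676.

[K] R. Kaufman, *On Hausdorff dimension of projections*, Mathematika 15 (1968), 153–155.

[LS] N. Lutz and D. M. Stull, *Bounding the dimension of points on a line*, arXiv:1612.00143.

[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

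[O1] T. Orponen, *On the dimension and smoothness of radial projections*, Anal. PDE 12 (2019), 1273–1294.

[O2] T. Orponen, *An improved bound on the packing dimension of Furstenberg sets in the plane*, J. Eur. Math. Soc. 22 (2020), 797–831.

[ORSW] W. O'Regan, P. Shmerkin and H. Wang, *Simple proofs of discretised projection theorems*, arXiv:2511.21656.

[OS] T. Orponen and P. Shmerkin, *On the Hausdorff dimension of Furstenberg sets and orthogonal projections in the plane*, Duke Math. J. 172 (2023); arXiv:2106.03338.

[OSW] T. Orponen, P. Shmerkin and H. Wang, *Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem*, Geom. Funct. Anal. 34 (2024); arXiv:2209.00348.

[R] K. Ren, *Discretized radial projections in $\mathbb R^d$*, arXiv:2309.04097.

[RW] K. Ren and H. Wang, *Furstenberg sets estimate in the plane*, arXiv:2308.08819.

[S] P. Shmerkin, *A non-linear version of Bourgain's projection theorem*, J. Eur. Math. Soc. 25 (2023), 4155–4204.

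[SW] P. Shmerkin and H. Wang, *On the distance sets spanned by sets of dimension $d/2$ in $\mathbb R^d$*, arXiv:2112.09044.

[T] T. Tao, *Product set estimates for non-commutative groups*, Combinatorica 28 (2008), 547–594; arXiv:math/0601431.
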